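\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Discounting Time Characterizes the Hardness of Factoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice sends Bob an integer, Bob tries to factor it, and each player's payoff is discounted by the time that player spends computing. Fortnow and Santhanam showed that Bob wins this game if Factoring is easy on average at all large input lengths, and that Alice can win if it is very hard on average at all large input lengths. Neither theorem applies in between.

We close this gap. Alice has a winning equilibrium against every polynomially more patient Bob if and only if Factoring is weakly hard, at all large lengths, on some polynomial-time samplable distribution. Our main result treats hardness at only infinitely many lengths. We give one explicit pair of machines which, with no complexity assumption, is an equilibrium for discount rates $(\epsilon,\epsilon^c)$ for almost every $c>1$. Alice wins infinitely often in this equilibrium, for all such $c$, if and only if Factoring is not easy on average. An oracle construction shows that relativizing methods cannot replace ``almost every'' by ``every''. Finally, when Bob's threats must be credible and $c$ is large, the set of equilibrium payoffs determines whether Factoring is easy, hard or neither.
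\end{abstract}

\section{Introduction}

A player who has a winning move may be unable to find it in any reasonable time. Fortnow and Santhanam~\cite{FS} proposed a simple way for game theory to take this into account. Players choose probabilistic Turing machines, and a player with discount rate $\epsilon$ who computes for $t$ steps keeps a fraction $(1-\epsilon)^t$ of the payoff. Smaller rates model faster computers. A pair of strategies is a \emph{uniform equilibrium} if the gain from each fixed deviation vanishes as the rates tend to zero.

The model mentions neither input lengths nor time bounds, yet its equilibria reflect asymptotic complexity. In this paper we ask how exactly they do so. For the central example of~\cite{FS}, we show that the two standard forms of average-case hardness, at all large lengths and at infinitely many lengths, are each equivalent to a statement about equilibria.

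\subsection{The Factoring Game}

Alice names an integer $x\ge2$. The payoffs to Alice and Bob are $(1,2)$ if Bob answers with the prime factorization of $x$, and $(2,1)$ otherwise. Alice's discount rate is $\epsilon$ and Bob's is $\delta=\epsilon^c$.

The main result of~\cite{FS} has two parts. If every linear-time samplable distribution can be factored in probabilistic polynomial time with success probability $1-o(1)$, then for large $c$ the only uniform equilibrium payoff is $(1,2)$ \cite[Theorem~1]{FS}. If on some such distribution every probabilistic polynomial-time algorithm has success probability $o(1)$, then $(2,1)$ is a uniform equilibrium payoff for every $c\ge1$ \cite[Theorem~3]{FS}. The two hypotheses are not complementary.

We divide the possibilities into three. Factoring is \emph{easy} if on every polynomial-time samplable distribution it can be solved efficiently with any inverse polynomial error. It is \emph{hard} if on some such distribution a fixed inverse polynomial error is unavoidable at all large lengths. Otherwise it is \emph{intermittent}, and neither theorem of~\cite{FS} applies. We prove the following classification for all sufficiently large $c$.

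\begin{center}
\begin{tabular}{l|l|l|l}
Factoring is & Uniform equilibrium & Alice wins infinitely often & Payoffs of credible\\
 & payoffs & in some equilibrium & equilibria\\ \hline
easy & only $(1,2)$ & no & exactly $(1,2)$\\
intermittent & only $(1,2)$ & yes, for almost every $c$ & none\\
hard & include $(2,1)$ & yes & exactly $(2,1)$
\end{tabular}
\end{center}

An equilibrium payoff is a limit as $\epsilon\to0$, and an equilibrium need not have one. Alice \emph{wins infinitely often} if $(2,1)$ is a limit point of the payoffs at $\delta=1/2,1/4,1/8,\dots$. The three columns are Theorems~\ref{limit}, \ref{main} and~\ref{credible}.

The main difficulty is in the middle of the table. Alice would like to send hard numbers at the hard lengths, but neither player knows which lengths these are. Worse, at some rates her numbers may take about $1/\delta$ steps to factor, or Bob may be able to factor about half of them. At such rates we have no best responses to offer the players, and a uniform equilibrium needs them at \emph{all} small rates.

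We let Alice multiply together samples from a universal distribution, using \emph{fewer} samples when Bob is more patient. As Bob's patience grows, his chance of success then passes from almost $0$ to almost $1$ within a very narrow window. We cannot locate the window. However, if the players compete only at a sparse sequence of scales, almost every $c$ falls into it only finitely often. Bob learns which side of the window he is on by trying to factor a sample of his own.

\subsection{Further Discussion of the Model}

We keep the game and the equilibrium notion of~\cite{FS}. In particular, both machines receive $\lceil1/\epsilon\rceil$ and $\lceil1/\delta\rceil$ in binary. These digits can serve a player as nonuniform advice, and our proofs account for this. It is also the reason for observing payoffs at $\delta=2^{-k}$. An arbitrary $\delta$ would give Alice $\log(1/\delta)$ bits of advice, which is too much for Bob to search through. Only the observation of payoffs is restricted in this way. The equilibrium condition is always required as $\epsilon\to0$ through all real values.

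As noted in~\cite{FS}, the payoff $(1,2)$ survives even when Factoring is hard, because Bob can threaten to factor every number however long it takes. They ask for a notion of subgame perfection suited to their model. We show that a mild credibility condition removes this threat and leaves at most one payoff. We do not treat the variant they mention in which both players are charged for the total time.

\subsection{Related Work}

The Factoring game is due to Ben-Sasson, Kalai and Kalai~\cite{BKK}, and discounting by computation time to Fortnow~\cite{For}. Halpern and Pass~\cite{HP} give a general theory of games with costly computation. We know of no sharpening of the two theorems of~\cite{FS} before the present one.

There are related results for players with polynomial time bounds. Budinich and Fortnow~\cite{BF} show that repeated matching pennies has approximate equilibria using few random bits exactly when one-way functions exist. Halpern, Pass and Reichman~\cite{HPR} use one-way functions to construct games with no equilibrium, because more computation always helps. The window described above poses a similar danger. Empty threats by computationally bounded players are studied by Gradwohl, Livne and Rosen~\cite{GLR} and by Halpern, Pass and Seeman~\cite{HPS}.

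Our tools are classical: Levin's universal search~\cite{Lev}, universal samplable distributions~\cite{BCGL}, and Yao's hardness amplification~\cite{Yao}. The weakening of the hypothesis for Alice in Theorem~\ref{limit} is a standard use of amplification. The main new ingredients are the threshold in Lemma~\ref{gap} and the equilibrium built on it. Looking for time bounds near which extra time does not help is in the spirit of the gap theorem~\cite{Bor}.

\section{Preliminaries}

Logarithms are binary, and $|x|$ is the bit length of $x$. Machines are multitape probabilistic Turing machines with fair coins, which write at most one output bit per step. A machine \emph{factors} $x$ if it halts with the prime factorization of $x$. We fix a standard enumeration $P_1,P_2,\dots$ of machines. By the Hennie--Stearns simulation~\cite{HS}, $t\ge2$ steps of $P_i$ on an input of length at most $t$ can be simulated in time $O(i^{O(1)}t\log t)$. Primality is decidable in deterministic polynomial time~\cite{AKS}, so factorizations can be checked in polynomial time.

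A \emph{sampler} $D$ is a polynomial-time machine that on input $1^m$ outputs an integer $x\ge2$. A \emph{solver} $A$ is a polynomial-time machine with input $(1^m,x)$. Its \emph{error} on $D$ at $m$ is the probability that it does not factor $x=D(1^m)$.
\begin{itemize}
\item Factoring is \emph{easy} if for every sampler $D$ and every integer $d\ge1$, some solver has error at most $m^{-d}$ for all large $m$.
\item Factoring is \emph{hard} if for some $D$ and $d$, every solver has error greater than $m^{-d}$ for all large $m$.
\item Factoring is \emph{intermittent} if it is neither easy nor hard.
\end{itemize}

We need a form of Levin's search that also tries short advice strings and has running time nearly linear in that of its competitor.

\begin{lemma}\label{search}
There are a machine $\Lambda$ and a constant $b\ge1$ such that $\Lambda$ factors every input $x\ge2$ on every computation path, and the following holds. Let $w\ge2$ and $t\ge|x|^b$. Suppose that for some $i\le w$ and some string $z$ with $|z|\le\log w$, the computation $P_i(z,x)$ factors $x$ within $t$ steps with probability at least $q$. Then $\Lambda(x)$ halts within $t(w\log t)^b$ steps, except with probability at most $e^{-qw}$.
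\end{lemma}

\begin{proof}
Let a factorization of $x$ be checkable in time $O(|x|^{b_0})$, where overlong candidates are rejected. For powers of two $w,t\ge2$ with $t\ge|x|^{b_0}$, define \emph{round} $(w,t)$ as follows. For every $i\le w$ and every $z$ with $|z|\le\log w$, make $w$ independent runs of $P_i(z,x)$ for $t$ steps each, and check the outputs. This costs $O(w^{b_1}t\log t)$ for some integer $b_1\ge1$.

Phase $p$ performs all rounds with $w^{b_1}t=2^p$, and so costs $O(p^22^p)$. The machine $\Lambda$ performs the phases in order and stops at the first correct factorization. It always stops, since trial division is among the $P_i$. Given $w$ and $t$ as in the statement, round them up to powers of two. The corresponding round fails with probability at most $(1-q)^w$. It is complete after $O(w^{b_1}t\log^2(wt))$ steps, which is at most $t(w\log t)^b$ for a large enough $b\ge b_0$.
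\end{proof}

Next is Yao's amplification argument, applied to products of integers. Note that the factorization of $x$ is easily extracted from that of any multiple of $x$.

\begin{lemma}\label{yao}
Let $X_1,\dots,X_K,W$ be independent random positive integers, with the $X_j$ identically distributed, and let $Y=X_2\cdots X_KW$. Suppose an algorithm factors $X_1Y$ with probability at least $\gamma>0$. Then for all $x$ outside a set of $X_1$-probability at most $\ln(2/\gamma)/K$, it factors $xY$ with probability at least $\gamma/(2K)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of $x$ for which the conclusion fails, and let $\beta=\Pr[X_1\in E]$. By symmetry, for each $j$ the probability that $X_j\in E$ and the algorithm succeeds is at most $\gamma/(2K)$. Hence $\gamma\le(1-\beta)^K+\gamma/2$, so $e^{-\beta K}\ge\gamma/2$.
\end{proof}

For $s\ge1$, define the distribution $U_s$ as follows. Choose $i$ and $r$ independently and uniformly from $\{1,\dots,2^s\}$, and run $P_i$ on $r$, written in binary, for $2^s$ steps. If it halts with an integer $x\ge2$, output $x$. Otherwise output $2$. Sampling $U_s$ takes time $2^{O(s)}$, and a sample has at most $2^s$ bits.

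Let $h(s)$ be the least positive integer such that
\[
\Pr[\Lambda(U_s)\text{ takes more than }2^{h(s)s}\text{ steps}]\le2^{-3s}.
\]
Each pair $(i,r)$ is chosen with probability $2^{-2s}$. So for all $i,r\le2^s$,
\begin{equation}\label{dom}
\Pr[P_i(r)\text{ outputs some }x\ge2\text{ within }2^s\text{ steps, and }\Lambda(x)\text{ takes more than }2^{h(s)s}]\le2^{-s}.
\end{equation}

\begin{lemma}\label{exponent}
Factoring is hard if and only if $h(s)\to\infty$. It is easy if and only if $h$ is bounded. Moreover, it is easy if for some $a\ge1$ the function $h$ is bounded on the sequence $\lfloor2^j/a\rfloor$, $j\ge\log a$.
\end{lemma}

\begin{proof}
Consider the sampler $D(1^m)=U_s$ with $s=\lfloor\log m\rfloor$, and a fixed solver $A$. Suppose that $A$ has error at most $m^{-4}$ at some large $m$. By Markov's inequality, $A(1^m,x)$ succeeds with probability at least $1/2$ for all $x$ outside a set of probability at most $2^{1-4s}$. Apply Lemma~\ref{search} with $z$ the binary expansion of $m$, $w=2^{s+1}$ and $t=2^{O(s)}$. It shows that $\Lambda(U_s)$ halts within $2^{O(s)}$ steps, except with probability $2^{1-4s}+e^{-2^s}\le2^{-3s}$. So $h(s)$ is at most a constant depending only on $A$. Thus $h$ is bounded if Factoring is easy, and $h$ is bounded on an infinite set if Factoring is not hard.

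Conversely, suppose $h\le H$ on an infinite set $I$. Take any sampler $D$ and any $d$. Let $P_i$ be a machine that reads $m$ in binary and runs $D(1^m)$. Increasing $d$ if necessary, assume that it halts within $m^d$ steps for large $m$. Let $A(1^m,x)$ run $\Lambda(x)$ for $m^{3dH}$ steps. By~\eqref{dom}, the error of $A$ is at most $m^{-d}$ at every large $m$ such that $m^d\le2^s\le m^{3d}$ for some $s\in I$. There are infinitely many such $m$, so Factoring is not hard. If $I$ contains the sequence $\lfloor2^j/a\rfloor$, then every large $m$ qualifies, so Factoring is easy.
\end{proof}

\section{The Model}

We recall the definitions of~\cite{FS} for the Factoring game. Fix a real $c\ge1$. For $0<\epsilon<1$ put
\[
\delta=\epsilon^c,\qquad n=\lceil1/\epsilon\rceil,\qquad N=\lceil1/\delta\rceil.
\]
In the game $G_c$, Alice's machine receives $(n,N)$ in binary and outputs an integer $x\ge2$. Every output string denotes an action, and we read malformed strings as $2$. Bob's machine receives $(n,N,x)$. The undiscounted payoffs are $(1,2)$ if it factors $x$ and $(2,1)$ otherwise. If the machines take $t_1$ and $t_2$ steps, these payoffs are multiplied by $(1-\epsilon)^{t_1}$ and $(1-\delta)^{t_2}$ respectively. A player who does not halt gets $0$. If Alice does not halt, Bob gets a value in $[0,2]$ whose choice will not matter. Bob \emph{resigns} by halting with no output.

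A strategy is a probability distribution over machines that does not depend on $\epsilon$. We write $u_1(S,T)$ and $u_2(S,T)$ for the expected discounted payoffs, which are functions of $\epsilon$. The pair $(S,T)$ is a \emph{uniform equilibrium} if for all machines $M$ and $B$,
\[
\limsup_{\epsilon\to0}\,\bigl(u_1(M,T)-u_1(S,T)\bigr)\le0
\quad\text{and}\quad
\limsup_{\epsilon\to0}\,\bigl(u_2(S,B)-u_2(S,T)\bigr)\le0 .
\]
By Fatou's lemma, the same inequalities then hold for mixed deviations. If the payoffs of a uniform equilibrium converge as $\epsilon\to0$, their limit is a \emph{uniform equilibrium payoff}. For example, suppose Alice outputs $2$ and Bob runs $\Lambda(x)$. Alice cannot get more than $1$ against this Bob, so the pair is a uniform equilibrium with payoff $(1,2)$.

The \emph{payoff sequence} of a pair of strategies lists its payoffs at $\delta=2^{-k}$ for $k=1,2,\dots$. At these rates $N=2^k$ and $n=n_k:=\lceil2^{k/c}\rceil$. Note that $n_{k+1}\le2n_k$.

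The model imposes no time bound on Alice, so we have to derive one.

\begin{lemma}\label{prompt}
In every uniform equilibrium, Alice halts within $n\log n$ steps with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $t$ be her running time, possibly infinite. If the claim fails, there is a sequence $\epsilon\to0$ along which $\Pr[t>n\log n]$ is bounded away from $0$. Pass to a subsequence on which $\pi_K=\lim\Pr[t>Kn]$ exists for every positive integer $K$. The $\pi_K$ decrease to a limit $\pi>0$. Fix $K$ with $\pi_K\le5\pi/4$.

Modify each of Alice's machines as follows. It first copies $n$ to a spare tape, which costs $o(1)$ in payoff. Then, in parallel with its original computation, it counts down from $n$ a total of $K$ times. If the count ends first, it halts with whatever is on its output tape. The count lasts $\tau$ steps, where $\tau$ depends only on $n$ and $K$, and $Kn\le\tau=O(n)$.

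Runs with $t\le\tau$ have the same outcome as before. All other runs now earn at least $(1-\epsilon)^\tau-o(1)$. So for every sufficiently large constant $L$, Alice's gain is at least
\[
(1-\epsilon)^\tau\bigl(\Pr[t>Ln]-2\Pr[Kn<t\le Ln]\bigr)-2e^{-L}-o(1).
\]
The expression in large parentheses tends to $\pi_L-2(\pi_K-\pi_L)\ge\pi/2$. The factor $(1-\epsilon)^\tau$ is bounded below by a positive constant independent of $L$. For large $L$ the gain is therefore bounded away from $0$, a contradiction.
\end{proof}

Alice can always output $2$, and Bob can always resign. So every uniform equilibrium satisfies
\begin{equation}\label{basic}
u_1\ge1-o(1),\qquad u_2\ge1-o(1),\qquad u_1+u_2\le3 .
\end{equation}

\section{The Factoring Game}

We begin by determining exactly when Alice can win in the limit.

\begin{theorem}\label{limit}
The following are equivalent.
\begin{enumerate}
\item[(i)] Factoring is hard.
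\item[(ii)] For every $c\ge1$, the pair $(2,1)$ is a uniform equilibrium payoff of $G_c$.
\item[(iii)] For arbitrarily large $c$, the game $G_c$ has a uniform equilibrium payoff other than $(1,2)$.
\end{enumerate}
\end{theorem}

The proof uses one lemma for each player. Both lemmas work along subsequences, so that they also apply when Factoring is intermittent. We take Bob first.

\begin{lemma}\label{bob}
Let $H\ge1$ and $c>4H$. Let $J$ be the set of $k$ such that $n_k^3\le2^\sigma\le n_k^4$ for some $\sigma$ with $h(\sigma)\le H$. The following hold at $\delta=2^{-k}$ as $k\to\infty$ in $J$.
\begin{enumerate}
\item[(a)] If $S$ halts within $n\log n$ steps with probability $1-o(1)$, then $u_2(S,\Lambda)\to2$.
\item[(b)] The payoffs of every uniform equilibrium of $G_c$ tend to $(1,2)$.
\end{enumerate}
The set $J$ is infinite if $h\le H$ infinitely often, and contains all large $k$ if $h\le H$ everywhere.
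\end{lemma}

\begin{proof}
Fix a machine $M$ for Alice. Since $k=O(\log n)$, the Cantor code $r$ of the pair $(n,k)$ is at most $n^3$ for large $k$. Let $P_i$ be a machine that decodes $r$ and runs $M(n,2^k)$, replacing malformed output by $2$. Whenever $M$ halts within $n\log n$ steps, $P_i(r)$ halts within $n^3\le2^\sigma$ steps. By~\eqref{dom}, the probability that $M$ halts within $n\log n$ steps and $\Lambda$ takes more than $n^{4H}$ steps on its output is at most $n^{-3}$ for large $k\in J$. By dominated convergence, this probability also tends to $0$ for a mixed strategy $S$. As $n^{4H}=o(N)$, part (a) follows.

Now let $(S,T)$ be a uniform equilibrium. By Lemma~\ref{prompt} and part (a), Bob could get $2-o(1)$ by deviating to $\Lambda$. So $u_2(S,T)\to2$, and~\eqref{basic} gives (b). The last assertion holds because $n_k\to\infty$ and $n_{k+1}\le2n_k$.
\end{proof}

We now define Alice's machine $M^*$, in terms of a large integer constant $a$. On input $(n,N)$ it computes
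\[
\ell=\lfloor\log n\rfloor,\qquad k=\lceil\log N\rceil,\qquad s=\lfloor\ell/a\rfloor,\qquad \rho(k)=4s+\lfloor s\ell/k\rfloor .
\]
It outputs the product $X_{\ell,k}$ of $2^{\rho(k)}$ independent samples of $U_s$, or outputs $2$ if $s=0$. Since $k\ge\ell$, we have $4s\le\rho(k)\le5s$. So $X_{\ell,k}$ has at most $2^{6s}$ bits.

It takes time $2^{O(s)}$ to draw and multiply up to $2^{5s}$ samples. The same bound holds for extracting the factorization of a divisor from the factorization of such a product. Fix $a\ge6b$ so large that these tasks take time $O(2^{\ell/2})$. Then $M^*$ runs in time $O(\sqrt n)$ in each game $G_c$, so its discount factor tends to $1$. We also have $|X_{\ell,k}|^b\le2^\ell$.

\begin{lemma}\label{alice}
Fix $c\ge1$, an integer $d\ge1$ and a strategy $T$ for Bob. Along any sequence $\epsilon\to0$ on which $h(s)\to\infty$, the probability that $T$ factors the output of $M^*$ within $N^d$ steps tends to $0$.
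\end{lemma}

\begin{proof}
By dominated convergence we may assume that $T$ is a single machine $B$. Suppose the probability is at least a constant $\gamma>0$ along a subsequence. Let $K=2^{\rho(k)}$, so that $2^{4s}\le K\le n$.

Consider the following machine with advice $(n,N)$ and input $x$. It multiplies $x$ by $K-1$ fresh samples of $U_s$, runs $B$ on the product for $N^d$ steps, and extracts the factorization of $x$. It uses $O(\log n)$ bits of advice and time $n^{O(1)}$. By Lemma~\ref{yao} with $W=1$, it succeeds with probability at least $\gamma/(2n)$ for all $x$ outside a set of $U_s$-probability at most $\ln(2/\gamma)2^{-4s}$.

Apply Lemma~\ref{search} with $w\ge n^2$ and $t$ both polynomial in $n$. It shows that $\Lambda(U_s)$ halts within $n^{O(1)}=2^{O(s)}$ steps, except with probability $\ln(2/\gamma)2^{-4s}+e^{-\gamma n/2}$. This is less than $2^{-3s}$ for large $n$. So $h(s)$ is bounded along the subsequence, a contradiction.
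\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Suppose Factoring is hard, so that $h\to\infty$. Let Alice play $M^*$ and let Bob resign at once. The payoffs tend to $(2,1)$, and Alice cannot get more than $2$. By Lemma~\ref{alice}, a deviating Bob factors her number within $N^2$ steps with probability $o(1)$. Longer runs earn him at most $2(1-\delta)^{N^2}=o(1)$. So he gets at most $1+o(1)$, which proves (ii). Clearly (ii) implies (iii).

If Factoring is not hard, then $h\le H$ infinitely often for some $H$. By Lemma~\ref{bob}, for every $c>4H$ the payoffs of every uniform equilibrium have $(1,2)$ as a limit point. So (iii) fails.
\end{proof}

Theorem~\ref{limit} contains both theorems of~\cite{FS}. Their hypothesis for Alice plainly implies that Factoring is hard. Their hypothesis for Bob implies that Factoring is easy. To see this, suppose $h$ is unbounded, and multiply the output of $M^*(n,n)$ by a power of two to obtain an $n$-bit number. This distribution is samplable in linear time. By Lemma~\ref{alice} with $c=1$, the success probability of every solver on it tends to $0$ along a sequence of lengths.

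Limit payoffs do not separate the easy case from the intermittent case. Our main theorem shows that the equilibria themselves do.

\begin{theorem}\label{main}
There is a pair of machines $(M^\circ,B^\circ)$ that is a uniform equilibrium of $G_c$ for Lebesgue-almost every $c>1$, and for which the following are equivalent.
\begin{enumerate}
\item[(i)] Factoring is not easy.
\item[(ii)] For every $c>1$, the payoff sequence of $(M^\circ,B^\circ)$ in $G_c$ has $(2,1)$ as a limit point.
\item[(iii)] For arbitrarily large $c$, some uniform equilibrium of $G_c$ has a payoff sequence that does not converge to $(1,2)$.
\end{enumerate}
\end{theorem}

The machines are as follows. Call an input $(n,N)$ \emph{active} if both $N$ and $\ell=\lfloor\log n\rfloor$ are powers of two.
\begin{itemize}
\item On an inactive input, $M^\circ$ outputs $2$ and $B^\circ$ runs $\Lambda$ on Alice's number.
\item On an active input, $M^\circ$ runs $M^*$. The machine $B^\circ$ draws its own sample $y$ from $M^*(n,N)$ and runs $\Lambda(y)$ for $\lfloor N/\ell\rfloor$ steps. We call this the \emph{test}. If $\Lambda(y)$ halts in time, the test passes, and $B^\circ$ runs $\Lambda$ on Alice's number with no time limit. Otherwise $B^\circ$ resigns.
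\end{itemize}
With a binary counter as its clock, the test takes $O(N/\ell+\sqrt n)=o(N)$ steps. It therefore costs Bob only $o(1)$.

The theorem rests on a threshold property of $X_{\ell,k}$, which needs no assumption about Factoring. Consider a pair $(n,k)$ with $k\ge\ell=\lfloor\log n\rfloor$.
\begin{itemize}
\item The pair is \emph{soft} if $\Lambda(X_{\ell,k})$ halts within $2^k/\ell$ steps with probability at least $1-1/\ell$.
\item The pair is \emph{firm} if for every $i\le\ell$, the computation $P_i(n,2^k,X_{\ell,k})$ factors $X_{\ell,k}$ within $\ell2^k$ steps with probability at most $1/\ell$.
\item The pair is \emph{undecided} if it is neither soft nor firm.
\end{itemize}

\begin{lemma}\label{gap}
Fix an integer $C\ge2$. The number of undecided pairs $(n,k)$ with $2^\ell\le n<2^{\ell+1}$ and $\ell\le k\le C\ell$ is $O(2^\ell\log\ell)$.
\end{lemma}

\begin{proof}
Let $\ell$ be large. Let $k_0$ be the least $k\in[\ell,C\ell]$ such that $(n,k)$ fails to be firm for more than $2^\ell/\ell$ values of $n$. The values $k<k_0$ contribute at most $C2^\ell$ undecided pairs. If $k_0$ does not exist, this bound covers all $k$ and we are done. Otherwise it suffices to find a constant $g$ such that every pair with $k_0+g\log\ell\le k\le C\ell$ is soft.

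By the pigeonhole principle, a single $i\le\ell$ violates the firmness of $(n,k_0)$ for at least a fraction $\ell^{-2}$ of the values $n$. Let $B(y)$ choose $n'$ uniformly from $[2^\ell,2^{\ell+1})$ and simulate $P_i(n',2^{k_0},y)$ for $\ell2^{k_0}$ steps. Then $B$ factors $X_{\ell,k_0}$ with probability at least $\ell^{-3}$.

Let $g\ge6aC^2$ and $k_0+g\log\ell\le k\le C\ell$. Since $s\ge\ell/(2a)$,
\[
\rho(k_0)-\rho(k)\ \ge\ \frac{s\ell(k-k_0)}{kk_0}-1\ \ge\ \frac{k-k_0}{2aC^2}-1\ \ge\ 2\log\ell .
\]
So $X_{\ell,k_0}$ is distributed as a product of $\ell^2$ independent copies of $X_{\ell,k}$ and an independent factor $W$, which collects the remaining samples of $U_s$.

Consider the following machine with advice $(\ell,k_0,k,i)$ and input $x$. It multiplies $x$ by $2^{\rho(k_0)}-2^{\rho(k)}$ fresh samples of $U_s$, applies $B$, and extracts the factorization of $x$. This is one fixed machine. It uses $O(\log\ell)$ bits of advice, and on the support of $X_{\ell,k}$ it runs in time $2^{k_0}\ell^{O(1)}$. By Lemma~\ref{yao} with $K=\ell^2$ and $\gamma=\ell^{-3}$, it succeeds with probability at least $\ell^{-5}/2$ for all $x$ outside a set of $X_{\ell,k}$-probability at most $\ln(2\ell^3)/\ell^2$.

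We have $|x|^b\le2^\ell\le2^{k_0}$. So Lemma~\ref{search} applies with $t=2^{k_0}\ell^{O(1)}$ and with $w\ge\ell^6$ polynomial in $\ell$. It shows that $\Lambda(X_{\ell,k})$ halts within $2^{k_0}\ell^{g_0}$ steps, except with probability
\[
\ln(2\ell^3)/\ell^2+e^{-\ell/2}\le1/\ell .
\]
Here $g_0$ is a constant independent of $g$. If also $g\ge g_0+1$, then $2^{k_0}\ell^{g_0}\le2^k/\ell$, and $(n,k)$ is soft for every $n$ in the range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that for almost every $c>1$, every active input $(n,2^k)$ arising from a sufficiently small $\epsilon$ has $(n,k)$ soft or firm.

Fix an integer $C\ge2$. If the input $(n,2^k)$ arises in $G_c$, then $n-1<1/\epsilon\le n$ and $2^k-1<\epsilon^{-c}\le2^k$ for some $\epsilon$. Hence
\[
\frac{\log(2^k-1)}{\log n}<c<\frac{k}{\log(n-1)} .
\]
For $\ell\le k\le C\ell$, this interval has length $O(k/(n\ell^2)+2^{-k}/\ell)=O(2^{-\ell}/\ell)$. Let $E_\ell$ be the union of these intervals over the undecided pairs counted in Lemma~\ref{gap}. Its measure is $O((\log\ell)/\ell)$, which is summable over $\ell=2^j$. By the Borel--Cantelli lemma, almost every $c$ lies in only finitely many of the sets $E_{2^j}$. If $1<c<C$, then $\ell\le k\le C\ell$ for all small $\epsilon$. So the claim holds for almost every $c\in(1,C)$, and $C$ was arbitrary.

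Fix such a $c$, a deviation $M$ for Alice and a deviation $P_i$ for Bob. For small $\epsilon$ one of the following three cases holds, and in each case both deviations gain at most $o(1)$.

\emph{The input is inactive.} The payoffs are $(1,2)$ up to $o(1)$. Bob cannot get more than $2$. Since $B^\circ$ factors whatever it is sent, $M$ gets at most $1$.

\emph{The input is active and soft.} With probability at least $1-2/\ell$, the test passes and $\Lambda$ then factors the number sent by $M^\circ$ within $N/\ell$ steps. So the payoffs are again $(1,2)$ up to $o(1)$, and Bob cannot gain. The test is independent of Alice's number, and whenever it passes Bob eventually factors that number. So $M$ gets at most $1+1/\ell$.

\emph{The input is active and firm.} For large $\ell$, the first $\ell$ machines include $P_i$ and a machine that skips $(n,N)$ and runs $\Lambda$. So the test passes with probability at most $1/\ell$. The payoffs are $(2,1)$ up to $o(1)$, and Alice cannot gain. By firmness, $P_i$ gets at most
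\[
1+1/\ell+2(1-\delta)^{\ell N}\le1+1/\ell+2e^{-\ell}.
\]

Thus $(M^\circ,B^\circ)$ is a uniform equilibrium for almost every $c>1$. In particular, (ii) implies (iii). If Factoring is easy, then $h$ is bounded, and Lemma~\ref{bob} shows that (iii) fails. So (iii) implies (i).

Finally, assume (i) and let $c>1$. By Lemma~\ref{exponent}, there is a sequence of powers of two $\ell\to\infty$ along which $h(\lfloor\ell/a\rfloor)\to\infty$. Put $k=\lceil c\ell\rceil$. Then $2^\ell\le2^{k/c}<2^{\ell+1/c}$, so $\lfloor\log n_k\rfloor=\ell$ for large $\ell$, and the input at $\delta=2^{-k}$ is active. By Lemma~\ref{alice}, the test passes with probability $o(1)$ along this sequence. The payoffs along it therefore tend to $(2,1)$, which proves (ii).
\end{proof}

\section{Properties of the Equilibria}

We prove two further results. The first describes what remains when Bob may not make empty threats. The second concerns the exceptional set of exponents in Theorem~\ref{main}.

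Call a strategy $T$ for Bob \emph{credible} if $u_2(M,T)\ge1-o(1)$ along $\delta=2^{-k}$ for every machine $M$ that halts within $n$ steps for all small $\epsilon$. In words, against no quick opponent does following $T$ leave Bob worse off than resigning. This asks much less than a best response to every opponent. An equilibrium is credible if Bob's strategy is.

\begin{theorem}\label{credible}
For all sufficiently large $c$, the set of limit payoffs of credible uniform equilibria of $G_c$ is $\{(1,2)\}$ if Factoring is easy, empty if Factoring is intermittent, and $\{(2,1)\}$ if Factoring is hard. In the last case this holds for every $c\ge1$.
\end{theorem}

\begin{proof}
Let $(S,T)$ be a credible uniform equilibrium. Consider any sequence of rates $\delta=2^{-k}\to0$ along which $h(s)\to\infty$, where $s$ is the parameter of $M^*$. Against $M^*$,
\[
u_2(M^*,T)\le\Pr[T\text{ halts within }N^2\text{ steps}]+\Pr[T\text{ factors within }N^2\text{ steps}]+o(1).
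\]
The second probability tends to $0$ by Lemma~\ref{alice}. By credibility, the first tends to $1$. So the probability that $T$ factors Alice's number at all tends to $0$, and $u_1(M^*,T)\to2$. By the equilibrium condition and~\eqref{basic}, the payoffs of $(S,T)$ tend to $(2,1)$ along the sequence.

If Factoring is hard, this applies to the whole payoff sequence, so $(2,1)$ is the only possible limit. It is attained when Alice plays $M^*$ and Bob resigns, and resigning is credible.

If Factoring is intermittent, then $h$ is unbounded. The parameter $s$ takes every large value as $k$ grows, so $(2,1)$ is a limit point of the payoffs of $(S,T)$. For large $c$, so is $(1,2)$, by Lemma~\ref{bob}. Hence the payoffs have no limit.

If Factoring is easy and $c$ is large, then $(1,2)$ is the only possible limit by Lemma~\ref{bob}(b). It is attained when Alice outputs $2$ and Bob runs $\Lambda$, and $\Lambda$ is credible by Lemma~\ref{bob}(a).
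\end{proof}

All the proofs so far remain valid if every machine has access to an oracle. We use oracles that return strings, with a query tape that is erased after each query. The next result shows that the equilibrium of Theorem~\ref{main} cannot be obtained for every $c$ by an argument of this kind, even with different strategies for different $c$, unless Factoring is easy. The proof is a finite extension argument in the style of~\cite{BGS}.

\begin{theorem}\label{oracle}
Suppose Factoring is not easy, and let $\Gamma\subset(1,\infty)$ be countable. There is an oracle relative to which Factoring is not easy, and yet for every $c\in\Gamma$ the payoffs of every uniform equilibrium of $G_c$ converge to $(1,2)$.
\end{theorem}

\begin{proof}
The oracle is given by a set $Z$ of pairs of positive integers. It answers the query $1^\lambda01^j0x$ with the factorization of $x$ if $(\lambda,j)\in Z$ and $|x|\le\lambda$. All other answers are empty. We build $Z$ in stages. At each stage we have a finite set of pairs and a bound $\mu$ on their first coordinates. An \emph{extension} of this set may add only pairs with $\lambda>\mu$. There are two countable families of tasks, and each task is treated at infinitely many stages.

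For the first family, let $D$ and $d$ witness that Factoring is not easy. There is one task for each polynomially clocked oracle solver. With the current finite oracle, it can be simulated by an ordinary solver. So its error on $D$ exceeds $m^{-d}$ at some $m$ larger than the stage number. Raise $\mu$ above the length of all its queries at that $m$. These tasks ensure that Factoring is not easy relative to $Z$.

A task of the second family consists of $c\in\Gamma$, an integer $K\ge2$, and finitely supported strategies $S',T'$ with rational probabilities. Put $\eta=1/K$. For a given oracle and $\epsilon$, let $F$ be the probability that $S'$ does not halt within $n\log n$ steps. Let $V$ be the contribution to $u_2(S',T')$ of the runs in which Alice halts within $n\log n$ steps and Bob halts within $KN$ steps. At stage $p$, ask whether some extension and some $\epsilon<1/p$ satisfy
\[
\lambda:=\lceil N/K^2\rceil>\max(\mu,n\log n),\qquad F\le\eta,\qquad V\le2-20\eta .
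\]
If not, do nothing. If so, add the pairs of that extension whose coordinates are both at most $KN$. The values of $F$ and $V$ are then those of the extension.

In $KN$ steps Bob makes at most $K^3$ queries beginning with $1^\lambda0$. So for some $j\le K^4$, the probability is at most $\eta$ that Alice halts within $n\log n$ steps and Bob makes a query beginning with $1^\lambda01^j0$ within $KN$ steps. Add $(\lambda,j)$ to $Z$ and raise $\mu$ to $KN$. Alice cannot write such a query in $n\log n$ steps. So $F$ is unchanged, and $V$ grows by at most $2\eta$. At this $\epsilon$, relative to the final oracle,
\[
u_2(S',T')\le(2-18\eta)+2F+2e^{-K}\le2-14\eta .
\]

Let $B_{K,j}$ be the machine that computes $\lambda$, asks $1^\lambda01^j0x$ and copies the answer. For $|x|\le n\log n$ it takes $O(N/K^2)+o(N)$ steps, with an absolute constant in the first term. This is at most $N/K$ if $K$ is large and $\epsilon$ is small enough. In that case, at the chosen $\epsilon$,
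\[
u_2(S',B_{K,j})\ge2(1-\eta)(1-2\eta)\ge2-6\eta .
\]

Now let $c\in\Gamma$, and let $(S,T)$ be a uniform equilibrium of $G_c$ relative to the final oracle. Suppose $u_2(S,T)$ does not tend to $2$. Choose a large $K$ such that $u_2(S,T)\le2-22\eta$ for arbitrarily small $\epsilon$. Choose $S'$ and $T'$ as above, within total variation distance $\eta/2$ of $S$ and $T$ respectively. These replacements change payoffs by at most $2\eta$.

By Lemma~\ref{prompt}, we have $F\le\eta$ for all small $\epsilon$. So the final oracle itself witnesses a positive answer at every stage devoted to this task. Some $j\le K^4$ is chosen at infinitely many of these stages. For that $j$, there are arbitrarily small $\epsilon$ with $u_2(S,T)\le2-12\eta$ and $u_2(S,B_{K,j})\ge2-8\eta$. This contradicts the equilibrium condition. Hence $u_2(S,T)\to2$, and $u_1(S,T)\to1$ by~\eqref{basic}.
\end{proof}

We leave open whether special properties of Factoring can remove the exceptional exponents. We also leave open whether, when Factoring is easy and $c$ is large, the payoffs of every equilibrium converge through all rates and not just through $\delta=2^{-k}$.

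\end{document}
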